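\documentclass[11pt,onecolumn,twoside]{IEEEtran}
\usepackage{amsmath, amssymb, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Capacity Formula for\\ Queue-Length Dependent Service Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server whose errors depend on the length of its queue defines a channel with memory. Chatterjee, Seo, and Varshney expressed the capacity of this channel through the limiting law of the queue length. We give a short proof of their whole theorem, including the existence and positivity of that law. One argument covers both single and batch arrivals. Its only probabilistic limit theorem is the strong law of large numbers for i.i.d.\ variables, which replaces the information-spectrum formula, Fano's inequality, and the theory of Markov chains. The same argument gives a strong converse and needs no second moments.
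\end{abstract}

\section{Introduction}
\label{sec:intro}
Picture a server that works through a stream of jobs in order of arrival, and whose chance of spoiling a job depends on how many others are waiting. A requester can protect its work by adding redundancy. Jobs then act as code symbols, and the server acts as a channel whose state is the queue length. Chatterjee, Seo, and Varshney \cite{CSV} introduced this \emph{queue-channel} as a model for crowdsourcing, multimedia links, and stream computing. Their main result \cite[Theorem~1]{CSV} says that the queue length left by a departing job has an everywhere positive limiting law $\pi$, and that the capacity is
\[
\lambda\Big(\log|\F|-\sum_q\pi(q)H(\psi_q)\Big)
\]
bits per unit time. Here $\lambda$ is the arrival rate and $\psi_q$ is the law of the additive noise at queue length $q$.

Their proof starts from the general capacity formula of Verd\'u and Han \cite{VH}, rewrites the information density in terms of queue lengths, and obtains the converse from Fano's inequality. It then analyzes two different Markov chains, one for each type of arrival process. For each chain it needs irreducibility, aperiodicity, and positive recurrence, followed by the convergence and ergodic theorems.

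We derive the theorem directly from the strong law of large numbers, in three steps.
\begin{itemize}
\item {\bf One queue:} Both arrival types consist of i.i.d.\ batches separated by i.i.d.\ gaps. Cutting the stream whenever the system empties gives i.i.d.\ cycles, and a sum over jobs becomes a sum over cycles.
\item {\bf One symmetry:} Among cycles with a given total size, the last is as likely as any other to consist of a single job. This identity yields the convergence of the queue-length law, with no appeal to a renewal or Markov chain theorem.
\item {\bf One likelihood:} The strong law gives the exponential order of the probability of the realized noise. Counting outputs then proves the converse, and counting noise patterns proves achievability.
\end{itemize}

\subsection{Related Literature}
The closest later proof is that of Seo, Chatterjee, and Varshney \cite{SCV}. They treat a continuous-time model with single arrivals and finitely many channel laws, which need not be additive. They retain the information-spectrum argument, and for the limiting behavior of the queue they refer to the theory of regenerative processes \cite{Asmussen}. Their single-user theorem does not address batch arrivals or the positivity of $\pi$. Work on waiting-time dependent noise \cite{CJM,MJC} also starts from information-spectrum formulas, and cites or assumes ergodicity of the queue. Busy periods are used in \cite{MJCT} to analyze codes for an erasure queue-channel.

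The use of cycles is therefore not new, and it goes back at least to Smith \cite{Smith}. Our other tools also have classical sources. The bound on the mean cycle size is the usual truncation argument with Wald's identity. The convergence step proves a case of the Erd\H{o}s--Feller--Pollard theorem \cite{EFP}. Its symmetry identity is adapted from an argument, which we recall as Neveu's \cite{Neveu}, for the ratio limit theorem of Chung and Erd\H{o}s \cite{CE}. The two counting bounds are additive-noise forms of Shannon's random coding bound \cite{Shannon} and of the converses in \cite{Wolfowitz,VH}. What we contribute is an arrangement in which each of these tools takes a few lines, so that all of them can be proved here and the general theories are not needed.

\subsection{Organization}
Sec.~\ref{sec:model} recalls the model and puts both arrival types in a common form. Sec.~\ref{sec:capacity} states one lemma about the queue and deduces the theorem from it. Sec.~\ref{sec:conclusion} concludes, and the Appendix proves the lemma.

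\section{System Model}
\label{sec:model}
The model is that of \cite{CSV}. We write $U^n=(U_1,\ldots,U_n)$ and take logarithms to base $2$.

\subsection{Queuing Discipline}
Time is slotted. Jobs enter at the start of a slot, leave at the end of a slot, and are served first in, first out by one server that is initially idle. The service times $S_i\ge1$ are i.i.d.\ with law $p_S$ and mean $1/\mu$, and are independent of the arrivals. If job $i$ arrives in slot $A_i$, it departs in slot
\[
D_i=\max(A_i,D_{i-1}+1)+S_i-1,\qquad D_0=-1,
\]
and leaves behind $Q_i=\#\{j>i:A_j\le D_i\}$ jobs. We call the collection of all arrival and departure times the \emph{timing}.

The arrival rate satisfies $\lambda<\mu<1$, and the arrivals are of one of two types.
\begin{itemize}
\item {\bf Type I:} Jobs come singly, with i.i.d.\ inter-arrival times of law $p_A$ on $\{1,2,\ldots\}$ and mean $1/\lambda$. At least one of $p_A$ and $p_S$ gives positive mass to every positive integer.
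\item {\bf Type II:} The numbers of jobs arriving in different slots are i.i.d.\ with law $m_A$ and mean $\lambda$, and $m_A(1)>0$.
\end{itemize}

In both cases the jobs come in batches. The first batch arrives in slot $A_1$, with $\EX A_1<\infty$. Batch $j$ has $B_j\ge1$ jobs, and the next batch comes $G_j\ge1$ slots later. The sequences $(B_j)$ and $(G_j)$ are i.i.d.\ and independent of each other. For Type I, $B=1$ and $G\sim p_A$. For Type II, $B$ has law $m_A$ conditioned to be positive, and $G$ is geometric with parameter $1-m_A(0)$. (A symbol without an index denotes an independent variable with the common law.) Besides finiteness of the means, we use only
\begin{equation}
\label{eq:hyp}
\lambda=\frac{\EX B}{\EX G}<\mu,\qquad \PR(B=1)>0,\qquad \PR(S>G)>0.
\end{equation}
The last condition is clear if $p_S$ has full support. In the remaining cases $\PR(G=1)>0$, while $\PR(S\ge2)>0$ because $\mu<1$.

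\subsection{Service Noise}
Job $i$ carries a symbol $X_i$ from a finite field $\F$, and the server outputs $Y_i=X_i+Z_i$. Given the timing, the $Z_i$ are independent with laws $\psi_{Q_i}$. To realize this, we equip job $i$ with variables $Z_{i,q}\sim\psi_q$, $q\ge0$, independent of each other and of everything else, and put $Z_i=Z_{i,Q_i}$. The message is independent of the timing and the noise.

\section{Capacity of Queue-channel}
\label{sec:capacity}

\subsection{Definition}
\begin{definition}
A code of length $n$ has a message $M$ uniform on a finite set $\M$, an encoder $X^n=f(M)$, and a decoder $\hat M=g(Y^n,A^n,D^n)$. Its rate is $\log|\M|/\EX D_n$ bits per unit time.
\end{definition}
\begin{definition}
A number $R$ is achievable if there are codes of lengths $n\to\infty$ with $\PR(\hat M\ne M)\to0$ whose rates have limit inferior at least $R$. The capacity is the supremum of the achievable numbers.\footnote{The arXiv version of \cite{CSV} prints the rate as $\widetilde R/T$ and the first argument of the decoder as $X^n$. We read these as $n\widetilde R/T$ and $Y^n$, with $n\to\infty$, as its capacity formula and its proof do.}
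\end{definition}

\subsection{Coding Theorem}
The conditional probability of the realized noise, given the timing, is
\[
V_n=\prod_{i=1}^n\psi_{Q_i}(Z_i).
\]
Everything we need about the queue is in the following lemma.

\begin{lemma}
\label{lem:limits}
Under \eqref{eq:hyp} there is a distribution $\pi$, with $\pi(q)>0$ for all $q\ge0$, such that as $n\to\infty$:
\begin{enumerate}
\item[(a)] $\EX D_n/n\to1/\lambda$;
\item[(b)] $-\frac1n\log V_n\to h:=\sum_q\pi(q)H(\psi_q)$ almost surely;
\item[(c)] $\sum_q|\PR(Q_n=q)-\pi(q)|\to0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
Let the arrivals be of Type I or Type II with $\lambda<\mu<1$, or more generally let \eqref{eq:hyp} hold. Then the law of $Q_n$ converges to a distribution $\pi$ with $\pi(q)>0$ for all $q\ge0$, and the capacity is
\[
C=\lambda\Big(\log|\F|-\sum_q\pi(q)H(\psi_q)\Big).
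\]
Moreover, if the rates of a sequence of codes have limit inferior greater than $C$, their error probability tends to $1$.
\end{theorem}
\begin{IEEEproof}
The claims about $\pi$ are part of Lemma~\ref{lem:limits}. Put $c=\log|\F|-h$. By Lemma~\ref{lem:limits}(a), it suffices to prove the following for each $\delta>0$. Codes with $|\M|\ge2^{n(c+2\delta)}$ have error probability tending to $1$, and some codes with $\liminf\frac1n\log|\M|\ge c-2\delta$ have error probability tending to $0$.

\emph{Converse.} Condition on the timing. Then $g$ is a fixed function of the output $y\in\F^n$, the noise has a fixed law $v(z)=\prod_i\psi_{Q_i}(z_i)$, and $V_n=v(Z^n)$. An output $y$ is decoded correctly only when the message is $g(y)$ and the noise is $z_y=y-f(g(y))$. So for $t>0$, the conditional probability that $\hat M=M$ and $V_n\le t$ is
\[
\frac1{|\M|}\sum_{y\in\F^n}v(z_y)\one\{v(z_y)\le t\}\le\frac{t|\F|^n}{|\M|}.
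\]
Averaging over the timing gives
\begin{equation}
\label{eq:converse}
\PR(\hat M=M)\le\PR(V_n>t)+\frac{t|\F|^n}{|\M|}.
\end{equation}
Take $t=2^{-n(h-\delta)}$. The first term tends to $0$ by Lemma~\ref{lem:limits}(b), and the second is at most $2^{-n\delta}$.

\emph{Achievability.} The timestamps $(A^n,D^n)$ do not show jobs after the $n$th, so the receiver can compute only
\[
\hat Q_i=\#\{j:i<j\le n,\ A_j\le D_i\}=\min(Q_i,n-i).
\]
We therefore decode from the first $m=n-\lceil\sqrt n\rceil$ symbols. The number $i+Q_i$ of arrivals up to slot $D_i$ is nondecreasing in $i$. Hence $\hat Q^m=Q^m$ on the event $\{Q_m\le n-m\}$.

Let $t=2^{-m(h+\delta)}$ and $|\M|=\lceil2^{m(c-2\delta)}\rceil$, and draw the codewords independently and uniformly. The receiver forms the list
\[
\mathcal L=\Big\{z\in\F^m:\prod_{i=1}^m\psi_{\hat Q_i}(z_i)\ge t\Big\},
\]
which has at most $1/t$ members because the products sum to $1$. It outputs a message whose codeword $x$ satisfies $Y^m-x^m\in\mathcal L$, or an arbitrary message if there is none. The true message passes this test when $Q_m\le n-m$ and $V_m\ge t$. Any other codeword is uniform and independent of $(Y^m,\mathcal L)$, so it passes with probability at most $1/(t|\F|^m)$. The error probability, averaged over codebooks, is thus at most
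\[
\PR(Q_m>n-m)+\PR(V_m<t)+\frac{|\M|-1}{t|\F|^m}.
\]
The first two terms tend to $0$ by Lemma~\ref{lem:limits}(c) and (b), and the third is at most $2^{-m\delta}$. Some codebook does at least as well as the average. Since $m/n\to1$, the proof is complete.
\end{IEEEproof}

\subsection{Comments}
We have let arrivals continue after job $n$, as the assertion about the law of $Q_n$ requires. If dispatch instead stops at the end of the codeword, the capacity is the same. In that case $D^n$ is unchanged and job $i$ has noise $Z_{i,\hat Q_i}$. On $\{Q_m\le n-m\}$ the first $m$ noise symbols are as before, so the achievability bound stands. On the same event the new likelihood of all $n$ noise symbols is at most $V_m$. Since $-\frac1n\log V_m\to h$, the converse follows from \eqref{eq:converse} as before.

The proof uses neither the second moments assumed in \cite{CSV} nor the multiplication in $\F$. The support assumption for Type I enters only through $\PR(S>G)>0$, and only to show that $\pi$ is positive. That condition cannot be weakened, since without it every Type I job leaves an empty system.

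\section{Conclusion}
\label{sec:conclusion}
The capacity theorem of \cite{CSV} follows from the strong law of large numbers applied to the cycles of the queue. The mean duration of a cycle supplies the factor $\lambda$, the mean log-likelihood of its noise supplies the entropy term, and the frequency of one-job cycles forces the queue-length law to converge. Two counting bounds then give the capacity and a strong converse for both arrival types.

\appendix[Proof of Lemma~\ref{lem:limits}]
We use the strong law in the following form \cite{Durrett}: averages of i.i.d.\ integrable variables converge to their mean almost surely and in $L^1$.

\subsection{Cycles}
The \emph{record} of batch $j$ consists of $B_j$, $G_j$, and the service times and noise variables of its jobs. The records are i.i.d. Let $W_j$ be the total service time of batch $j$, so that $\EX W=\EX B/\mu<\EX G$. Define
\[
\nu=\inf\Big\{k\ge1:\sum_{j\le k}(G_j-W_j)\ge0\Big\},\qquad
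N=\sum_{j\le\nu}B_j,\qquad L=\sum_{j\le\nu}G_j.
\]
By induction on $k\le\nu$, the first $k$ batches are served without a break and finish in slot $A_1+\sum_{j\le k}W_j-1$. Batch $k+1$ arrives in slot $A_1+\sum_{j\le k}G_j$, so it is present by then exactly when $k<\nu$. Thus job $N$ is the first to leave the system empty, and the next job arrives in slot $A_1+L$. We call the first $\nu$ records the first \emph{cycle}, with size $N$ and duration $L$.

\begin{lemma}
\label{lem:cycle}
(i) $\EX N<\infty$ and $\EX L=\EX N/\lambda$. (ii) $\PR(N=1)>0$. (iii) For every $q\ge0$, with positive probability $Q_j=q$ for some $j\le N$.
\end{lemma}
\begin{IEEEproof}
(i) Let $U_j$ be a fixed integrable function of record $j$. The event $\{\nu\ge j\}$ depends only on earlier records, so
\begin{equation}
\label{eq:wald}
\EX\sum_{j\le\min(\nu,k)}U_j=\EX U\sum_{j\le k}\PR(\nu\ge j).
\end{equation}
Take $U_j=\min(G_j,b)-W_j$, with $b$ so large that $\EX U>0$. In the sum on the left, the last term is at most $b$ and the others total at most $0$. Letting $k\to\infty$ gives $\EX\nu\le b/\EX U<\infty$. Now \eqref{eq:wald} with $U_j=B_j$ and $U_j=G_j$ gives $\EX N=\EX B\,\EX\nu$ and $\EX L=\EX G\,\EX\nu$.

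(ii) Since $\EX S\le\EX W<\EX G$, we have $\PR(S\le G)>0$. Hence $\PR(N=1)=\PR(B=1)\PR(S\le G)>0$.

(iii) The case $q=0$ holds with $j=N$, so let $q\ge1$. By \eqref{eq:hyp} there are possible values $s>a$ of $S$ and $G$. Put $i=qa$. With positive probability the first $i+q$ batches are single jobs with service time $s$ and gap $a$. In that case $i\le N$ and
\[
D_i=A_1+is-1\ge A_1+(i+q)a-1\ge A_{i+q},
\]
so $Q_i\ge q$. Since $Q_{j+1}\ge Q_j-1$ for all $j$ and $Q_N=0$, the value $q$ is taken on the way down.
\end{IEEEproof}

The event $\{\nu=k\}$ depends only on the first $k$ records. So the records after the first cycle form an independent copy of the whole sequence, and they meet an empty system. Repeating the construction cuts the stream into i.i.d.\ cycles, each of which determines the pairs $(Q_i,Z_i)$ of its own jobs. Let $N_k$ and $L_k$ be the size and duration of cycle $k$, and let $K_n$ be the index of the cycle containing job $n$. Then $K_n\le n$ and $K_n\to\infty$. Define
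\[
w_j(q)=\PR(N\ge j,\ Q_j=q),\qquad \pi(q)=\frac1{\EX N}\sum_{j\ge1}w_j(q).
\]
By Lemma~\ref{lem:cycle}(i) and (iii), $\pi$ is a probability distribution and is everywhere positive.

\subsection{Proof of (a) and (b)}
Let $R_k\ge0$ be i.i.d.\ and integrable, and suppose that
\[
\sum_{k<K_n}R_k\le x_n\le\sum_{k\le K_n}R_k.
\]
The strong law gives $x_n/K_n\to\EX R$, and in particular $n/K_n\to\EX N$. Therefore
\begin{equation}
\label{eq:ratio}
x_n/n\to\EX R/\EX N\quad\text{almost surely.}
\end{equation}
The expectations converge as well, because $0\le x_n/n\le\frac1n\sum_{k\le n}R_k$ and the right side converges in $L^1$.

For (a), take $x_n=D_n-A_1$ and $R_k=L_k$, and use Lemma~\ref{lem:cycle}(i).

For (b), take $x_n=-\log V_n$, and let $R_k$ be the sum of $-\log\psi_{Q_i}(Z_i)$ over the jobs of cycle $k$. Conditioning on the timing gives $\EX R=\sum_{j,q}w_j(q)H(\psi_q)=h\,\EX N<\infty$, so the limit in \eqref{eq:ratio} is $h$.

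\subsection{Proof of (c)}
Let $T_k=N_1+\cdots+N_k$ with $T_0=0$, and let $u_n=\sum_{k\ge0}\PR(T_k=n)$. Thus $u_n=\PR(Q_n=0)$ for $n\ge1$, $u_0=1$, and $u_n=0$ for $n<0$. Put $p=\PR(N=1)>0$, and let $F_k$ be the fraction of the first $k$ cycles that have size $1$. By symmetry, $\PR(N_l=1,\,T_k=n)$ is the same for all $l\le k$. Averaging over $l$ gives
\[
p\,\PR(T_{k-1}=n-1)=\PR(N_k=1,\,T_k=n)=\EX\big[F_k\one\{T_k=n\}\big].
\]
For $n\ge1$, summing over $k\ge1$ gives $p\,u_{n-1}=\EX[F_{K_n}\one\{Q_n=0\}]$. By the strong law and bounded convergence,
\[
p\,|u_{n-1}-u_n|\le\EX|F_{K_n}-p|\to0.
\]
Hence $u_{n-j}-u_n\to0$ for each fixed $j$.

Splitting according to the position $j$ of job $n$ in its cycle gives $\PR(Q_n=q)=\sum_{j\ge1}u_{n-j}w_j(q)$. It follows that
\[
\sum_q\big|\PR(Q_n=q)-u_n\,\EX N\,\pi(q)\big|\le\sum_{j\ge1}|u_{n-j}-u_n|\,\PR(N\ge j)\to0,
\]
by dominated convergence, since $\sum_j\PR(N\ge j)=\EX N<\infty$. Both $\pi$ and the law of $Q_n$ have total mass $1$, so this forces $u_n\,\EX N\to1$, and (c) follows. \hfill$\blacksquare$

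\end{document}
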